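# Extensive uncertainty relations for time-delayed Langevin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known bounds that relate current fluctuations to time irreversibility in time-delayed Langevin systems allow the precision to grow exponentially with the observation time. We derive two steady-state relations in which it grows only linearly. The first holds for arbitrary forces. Its cost is fixed by the $\chi^2$ divergence between forward and reversed paths on windows whose length is close to the delay. The second holds for arbitrary currents in linear systems. It is the conventional uncertainty relation corrected by one factor, which depends only on the Kullback–Leibler divergence accumulated during one delay time. Both reduce to the conventional relation at zero delay. We prove that the constant in the first relation is optimal, that no Rényi divergence of lower order can replace $\chi^2$, and that the correction in the second relation has the optimal order. Our examples also disprove a conjecture of Van Vu and Hasegawa, both at finite times and in the long-time limit.

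## I. Introduction

A steady current cannot be made precise without dissipation. For overdamped Markovian dynamics, the thermodynamic uncertainty relation (TUR) [1–4] states that

$$\frac{\mathrm{Var}[\jmath]}{\langle \jmath\rangle^2}\ge\frac{2}{\Sigma},\tag{1}$$

where $\jmath$ is a current integrated over a time $T$, $\Sigma$ is the mean entropy production, and $k_{\rm B}=1$. We call $\mathfrak p=\langle\jmath\rangle^2/\mathrm{Var}[\jmath]$ the precision. Both $\mathfrak p$ and $\Sigma$ typically grow linearly with $T$, so Eq. (1) remains informative at long times.

Feedback loops and biochemical networks act with a delay, and the usual proofs of Eq. (1) then fail [5,6]. Van Vu and Hasegawa [7] considered the logarithmic ratio $\sigma_T$ of the probabilities of a path and its reversal. Applying the fluctuation-theorem method of Ref. [8], they proved that antisymmetric observables of delayed systems obey

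$$\frac{\mathrm{Var}[\jmath]}{\langle \jmath\rangle^2}\ge\frac{2}{e^{\langle\sigma_T\rangle}-1}.\tag{2}$$

The best bound that follows from the fluctuation theorem and $\langle\sigma_T\rangle$ alone is [9,10]

$$\frac{\mathrm{Var}[\jmath]}{\langle \jmath\rangle^2}\ge\frac{1}{\sinh^2(K/2)},\qquad K\tanh\frac K2=\langle\sigma_T\rangle .\tag{3}$$

If the whole distribution of $\sigma_T$ is known, the best bound is [10,11]

$$\frac{\mathrm{Var}[\jmath]}{\langle \jmath\rangle^2}\ge\frac{1}{\langle\tanh(\sigma_T/2)\rangle}-1 .\tag{4}$$

In a typical steady state, all three bounds decay exponentially with $T$, whereas the left-hand side decays as $1/T$.

Bounds with a cost linear in $T$ are known for periodic Markovian processes [10,12]. Other relations treat generalized Langevin equations with a thermal memory kernel [13,14], non-Markovian jump processes [15], and the friction response of inertial systems [16]. None of them addresses general delayed forces. For such forces, Van Vu and Hasegawa conjectured from numerical evidence that continuous-time currents satisfy

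$$\frac{\mathrm{Var}[\jmath]}{\langle \jmath\rangle^2}\ge\frac{2}{\langle\sigma_T\rangle}.\tag{5}$$

External periodic driving [17] and inertia [16,18,19] are known to violate Eq. (1). To our knowledge, Eq. (5) has remained undecided for autonomous overdamped systems with delay.

In this paper, we derive two uncertainty relations for delayed systems whose costs are linear in $T$. The first [Eq. (14)] applies to arbitrary forces. It involves the tangent line of $\langle e^{\sigma_T}\rangle-1$ at $T=\tau$, where $\tau$ is the delay. The second [Eq. (18)] shows that in linear systems Eq. (5) is valid up to the factor $1+2\langle\sigma_\tau\rangle$. We then analyze three models with a single delay. They establish the sharpness of the two relations and show that Eq. (5) can fail by an arbitrarily large factor.

## II. Model

We consider a steady state of

$$\dot{\boldsymbol x}=\boldsymbol F(\boldsymbol x,\boldsymbol x_\tau)+\boldsymbol\xi,\qquad \langle\xi_i(t)\xi_j(t')\rangle=2D_i\delta_{ij}\delta(t-t'),\tag{6}$$

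where $\boldsymbol x_\tau(t)=\boldsymbol x(t-\tau)$, $\boldsymbol\xi$ is Gaussian white noise, and $D_i>0$. Each coordinate is a real number or an angle and is even under time reversal.

Let $\mathbf X_I$ be the trajectory on an interval $I$. The dynamics has the following *memory property*: given $\mathbf X_{[t-\tau,t]}$, the trajectories before $t-\tau$ and after $t$ are independent. Section III uses this property rather than the form of Eq. (6), so it also covers multiple or distributed delays not exceeding $\tau$.

As in Ref. [7], the conjugate of a trajectory on $[0,\ell]$ is either its time reversal, $\boldsymbol x^\dagger(t)=\boldsymbol x(\ell-t)$, or its position reversal, $\boldsymbol x^\dagger(t)=-\boldsymbol x(t)$. We assume that the path law $\mathcal P$ and the conjugate law $\mathcal P^\dagger$ are mutually absolutely continuous on finite intervals, and we define

$$\sigma_\ell=\ln\frac{\mathcal P(\mathbf X_{[0,\ell]})}{\mathcal P^\dagger(\mathbf X_{[0,\ell]})}.\tag{7}$$

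Averages over $\mathcal P^\dagger$ are written as $\langle\cdot\rangle^\dagger$. The mean $\langle\sigma_\ell\rangle$ is the Kullback–Leibler (KL) divergence between the two laws, in either order.

The conjugate process is also stationary and has the memory property. By the chain rule for the KL divergence, $\langle\sigma_{\ell+\delta}\rangle-\langle\sigma_\ell\rangle$ is therefore independent of $\ell$ for $\ell\ge\tau$. This increment is additive and nonnegative, so

$$\langle\sigma_T\rangle=\langle\sigma_\tau\rangle+(T-\tau)\dot\Sigma\qquad(T\ge\tau).\tag{8}$$

If the conjugate process has drift $\boldsymbol F^\dagger$, the Girsanov formula gives the rate as $\dot\Sigma=\sum_i\langle(F_i^\dagger-F_i)^2\rangle^\dagger/4D_i$.

We also need the $\chi^2$ divergence

$$C(\ell)=\langle(e^{-\sigma_\ell}-1)^2\rangle=\langle e^{\sigma_\ell}\rangle-1 .\tag{9}$$

The second equality holds because $\sigma_\ell$ is odd under conjugation. The function $C$ is nondecreasing.

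Our observables are time integrals that are odd under conjugation and square integrable on every subinterval. For time reversal, they are the currents

$$\jmath=\int_0^T dt\,\boldsymbol\Lambda(\boldsymbol x)^\top\circ\dot{\boldsymbol x},\tag{10}$$

where $\circ$ is the Stratonovich product. For position reversal, they are integrals of odd functions of $\boldsymbol x$ and currents with even $\boldsymbol\Lambda$.

## III. Derivation of uncertainty relations

### A. Reduction to delay windows

Fix $T>\tau$ and an integer $n$. Set $\delta=(T-\tau)/n$ and $t_k=\tau+k\delta$, and introduce the windows

$$I_k=[t_{k-1}-\tau,t_k]\quad(1\le k\le n),\qquad O_k=[t_k-\tau,t_k]\quad(0\le k\le n).$$

The window $I_k$ contains $O_{k-1}$ and $O_k$. Since $\jmath$ is a time integral, $\jmath=\sum_m g_m$, where $g_m$ is a square-integrable function of $\mathbf X_{I_m}$.

Let $V$ be a zero-mean functional of $\mathbf X_{[0,T]}$ that is square integrable or bounded below, and let $V_I=\langle V|\mathbf X_I\rangle$. Suppose that $\langle V_I^2\rangle=\mathcal F(|I|)$ depends only on the length of $I$, with $\mathcal F(\tau+\delta)<\infty$. We replace $V$ by

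$$S=\sum_{k=1}^nV_{I_k}-\sum_{k=1}^{n-1}V_{O_k}.\tag{11}$$

Define $d_k=V_{I_k}-V_{O_{k-1}}$ and $\tilde d_k=V_{I_k}-V_{O_k}$. The memory property gives

$$\langle d_k|\mathbf X_{[0,t_{k-1}]}\rangle=\langle d_k|\mathbf X_{O_{k-1}}\rangle=0,\qquad \langle \tilde d_k|\mathbf X_{[t_k-\tau,T]}\rangle=\langle \tilde d_k|\mathbf X_{O_k}\rangle=0 .$$

For each $m$, we can write

$$S=V_{I_m}+\sum_{k>m}d_k+\sum_{k<m}\tilde d_k .$$

Both sums are orthogonal to every function of $\mathbf X_{I_m}$. Hence $\langle Sg_m\rangle=\langle Vg_m\rangle$, and summing over $m$ gives $\langle S\jmath\rangle=\langle V\jmath\rangle$.

Moreover, $S=V_{O_0}+\sum_kd_k$ is a sum of orthogonal zero-mean terms, with $\langle d_k^2\rangle=\mathcal F(\tau+\delta)-\mathcal F(\tau)$. The Cauchy–Schwarz inequality now yields

$$\frac{\langle V\jmath\rangle^2}{\mathrm{Var}[\jmath]}\le\langle S^2\rangle=\mathcal F(\tau)+(T-\tau)\frac{\mathcal F(\tau+\delta)-\mathcal F(\tau)}{\delta}.\tag{12}$$

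Equation (11) is a version, for overlapping windows, of the averaging observable that Falasco, Esposito, and Delvenne used to prove their periodic uncertainty relation [10]. The same quadratic form underlies the Fisher metric of Markov chains [20]. The application to currents in Ref. [10] concerns overdamped Markovian processes, whose state is unchanged by time reversal. The state of a delayed system is a segment of the trajectory, which time reversal changes. We therefore make two different choices of $V$, each satisfying $\langle V\jmath\rangle=-2\langle\jmath\rangle$.

### B. General systems

First, take $V=e^{-\sigma_T}-1$, the choice that underlies the Chapman–Robbins inequality [21]. Then $\langle V\jmath\rangle=\langle\jmath\rangle^\dagger-\langle\jmath\rangle=-2\langle\jmath\rangle$. The conditional average $V_I+1$ is the ratio of the marginals of $\mathcal P^\dagger$ and $\mathcal P$ on $I$, so stationarity gives $\mathcal F=C$. Equation (12) becomes

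$$4\mathfrak p\le C(\tau)+(T-\tau)\frac{G(\delta)}{\delta},\qquad G(\delta)=C(\tau+\delta)-C(\tau).\tag{13}$$

Next, we let $\delta\to0$. Since $S$ is itself a sum of window functions, $\langle S^2\rangle=\langle VS\rangle$, and thus $\langle S^2\rangle\le\langle V^2\rangle$. This inequality reads $nG(\delta)\le G(n\delta)$. As $G$ is nondecreasing, we have $G(\delta)\le G(\delta_0)/\lfloor\delta_0/\delta\rfloor$ for $\delta\le\delta_0$. The right derivative of $C$ at $\tau$ therefore exists and equals

$$C'(\tau)=\inf_{\delta>0}\frac{G(\delta)}{\delta}.$$

Letting $n\to\infty$ in Eq. (13), we obtain, for all $T\ge\tau$,

$$\boxed{\ \frac{\mathrm{Var}[\jmath]}{\langle\jmath\rangle^2}\ge\frac{4}{C(\tau)+(T-\tau)\,C'(\tau)}\ }\tag{14}$$

The case $T=\tau$ follows directly from the Cauchy–Schwarz inequality. Equation (14) is our first main result, and it holds for both conjugate operations.

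The bound is nontrivial as soon as $C(\ell)$ is finite for one $\ell>\tau$, and any such window gives an upper estimate of $C'(\tau)$. It decays as $1/T$. When $\dot\Sigma>0$, it therefore exceeds the bounds (2) and (3) by a factor that grows exponentially with $T$.

For $\tau=0$, time reversal changes the drift to $\boldsymbol F-2\boldsymbol\nu$, where $\boldsymbol\nu$ is the local mean velocity. For bounded continuous $\boldsymbol\nu$, the Girsanov formula gives $C(0)=0$ and $C'(0)=2\sum_i\langle\nu_i^2\rangle/D_i=2\dot\Sigma$. Equation (14) then coincides with Eq. (1).

### C. Linear systems

When the force is linear, a second choice of $V$ gives a bound that contains only KL divergences. We consider time reversal and a Gaussian steady state with finite $\langle\sigma_T\rangle$, and we shift the mean of $\boldsymbol x$ to zero. The function $\boldsymbol\Lambda$ may be nonlinear. We only require it to be smooth, with derivatives of at most polynomial growth.

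Let $H_I$ be the closed linear span of the random variables $x_i(t)$, $t\in I$, with inner product $\langle uv\rangle$. Define an operator $A_I$ on $H_I$ by $\langle uv\rangle^\dagger=\langle u\,A_Iv\rangle$. By the Feldman–Hájek theorem [22], $A_I$ is invertible and $A_I-1$ is a Hilbert–Schmidt operator.

Reflection about the midpoint of $I$ exchanges the two covariances, so the eigenvalues of $A_I$ different from one occur in pairs $\lambda,1/\lambda$. For $|I|=\ell$, list the larger members as $\lambda_1\ge\lambda_2\ge\cdots$, adding ones if there are finitely many. The Gaussian KL divergence is the sum of $(\lambda-1-\ln\lambda)/2$ over all eigenvalues. Hence

$$\langle\sigma_\ell\rangle=\sum_is_i(\ell),\qquad s_i=\tfrac12(\lambda_i+\lambda_i^{-1}-2).\tag{15}$$

For $J\subset I$, the operator $A_J$ is the compression of $A_I$ to $H_J$. By the min–max principle, each $s_i(\ell)$ is nondecreasing in $\ell$.

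We choose

$$V=\frac12\sum_{e}(\lambda_e-1)(e^2-1),\tag{16}$$

where $e$ runs over an orthonormal eigenbasis of $A_{[0,T]}$ with eigenvalues $\lambda_e$. This is the unique element of the second Wiener chaos such that $\langle Vuv\rangle=\langle uv\rangle^\dagger-\langle uv\rangle$ for all $u,v\in H_{[0,T]}$.

Conditioning on $\mathbf X_I$ preserves the second chaos [23], and it preserves this identity for $u,v\in H_I$. Thus $V_I$ is given by Eq. (16) with $A_I$ in place of $A_{[0,T]}$. Consequently,

$$\mathcal F(\ell)=\frac12\sum_i\left[(\lambda_i-1)^2+(\lambda_i^{-1}-1)^2\right]=2\sum_is_i(1+s_i).$$

It remains to evaluate $\langle V\jmath\rangle$. Let $g$ be a smooth, polynomially growing function of finitely many $u_a\in H_{[0,T]}$. Gaussian integration by parts gives

$$\langle Vg\rangle=\frac12\sum_{a,b}\left(\langle u_au_b\rangle^\dagger-\langle u_au_b\rangle\right)\langle\partial_a\partial_bg\rangle .$$

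Apply this formula to $g=\boldsymbol\Lambda(\boldsymbol m)^\top\boldsymbol d$, where $\boldsymbol m=[\boldsymbol x(t)+\boldsymbol x(t')]/2$ and $\boldsymbol d=\boldsymbol x(t')-\boldsymbol x(t)$. Time reversal preserves the covariance of $\boldsymbol m$ and that of $\boldsymbol d$, and it changes the sign of their cross covariance. Therefore,

$$\langle Vg\rangle=-2\sum_{a,b}\langle m_ad_b\rangle\langle\partial_a\Lambda_b(\boldsymbol m)\rangle=-2\langle g\rangle,\tag{17}$$

where the last step is another integration by parts. The current is a mean-square limit of sums of such terms, so $\langle V\jmath\rangle=-2\langle\jmath\rangle$.

We now estimate the right-hand side of Eq. (12). By Eqs. (8) and (15), the nonnegative increments $s_i(\tau+\delta)-s_i(\tau)$ sum to $\delta\dot\Sigma$. Writing $s_1=s_1(\tau)$, we obtain

$$\mathcal F(\tau)\le2(1+s_1)\langle\sigma_\tau\rangle,\qquad \frac{\mathcal F(\tau+\delta)-\mathcal F(\tau)}{\delta}\le2\dot\Sigma\,(1+2s_1+2\delta\dot\Sigma).$$

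Letting $\delta\to0$ and using $s_1\le\langle\sigma_\tau\rangle$ gives, for all $T\ge\tau$,

$$\boxed{\ \frac{\mathrm{Var}[\jmath]}{\langle\jmath\rangle^2}\ge\frac{2}{(1+2s_1)\langle\sigma_T\rangle}\ge\frac{2}{(1+2\langle\sigma_\tau\rangle)\langle\sigma_T\rangle}\ }\tag{18}$$

Equation (18) is our second main result. It requires neither weak irreversibility nor a finite $\chi^2$ divergence. Since $\sigma_0=0$, it reduces to Eq. (1) at zero delay.

For comparison, the precision allowed by Eq. (3) is

$$\frac{\langle\sigma_T\rangle}{2}\frac{\sinh K}{K}\ge\frac{\langle\sigma_T\rangle}{2}\left(1+\frac{\langle\sigma_T\rangle}{3}\right),$$

because $\langle\sigma_T\rangle\le K^2/2$. Thus Eq. (18) is strictly tighter than Eqs. (2) and (3) whenever $\langle\sigma_T\rangle>6\langle\sigma_\tau\rangle$.

## IV. Examples

All three examples have the form of Eq. (6), and the conjugate operation is time reversal.

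### A. Linear system

Let $z=x_1+ix_2$ and $D_1=D_2=D$, and consider

$$\dot z=-az-Bz_\tau+\xi_1+i\xi_2,\tag{19}$$

with real $a$ and complex $B$. Time reversal conjugates the correlation function $\phi(t)=\langle z(t)\bar z(0)\rangle$, so it is equivalent to replacing $B$ by $\bar B$. Hence

$$\dot\Sigma=(\mathrm{Im}\,B)^2\phi(0)/D .\tag{20}$$

For $B=ib$ with $a>b>0$, this is the two-dimensional model of Ref. [7], where the bound was evaluated for $T\le\tau$. Set $c=\sqrt{a^2-b^2}$. The expressions for $\langle\sigma_\tau\rangle$ and $\phi(0)$ given there, together with Eqs. (8) and (20), yield

$$\langle\sigma_T\rangle=\frac{2b^2}{c}\,\frac{\sinh c\tau+(T-\tau)(c\cosh c\tau+a\sinh c\tau)}{a\cosh c\tau+c\sinh c\tau}\qquad(T\ge\tau).$$

Rotation by $\pi/2$ commutes with $A_I$ and squares to $-1$. Every eigenvalue therefore has even multiplicity, and $2s_1\le\langle\sigma_\tau\rangle$. All currents of this model thus obey the explicit bound $\mathfrak p\le(1+\langle\sigma_\tau\rangle)\langle\sigma_T\rangle/2$.

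We next show that the correction in Eq. (18) is necessary. Fix $\omega\in(0,\pi/\tau)$ and $\lambda\ge1$, and set

$$a=-\omega\cot(\omega\tau+\varepsilon),\qquad B=\frac{\omega e^{-i\vartheta}}{\sin(\omega\tau+\varepsilon)},\qquad\vartheta=\frac{\lambda-1}{\lambda+1}\,\varepsilon .\tag{21}$$

For small $\varepsilon>0$, the system is stable and close to a Hopf bifurcation. With a suitable $D$ of order $\varepsilon$, the limit $\varepsilon\to0$ gives (see Appendix A)

$$z(t)\to Z(t)=ue^{i\omega t}+\lambda^{-1/2}u'e^{-i\omega t},\qquad\langle\sigma_\tau\rangle\to\frac{(\lambda-1)^2}{\lambda},\qquad\dot\Sigma\to0 .\tag{22}$$

Here $u$ and $u'$ are independent standard complex Gaussian variables, and the first limit is in distribution. The moments of currents with bounded $\boldsymbol\Lambda$ and bounded first derivatives also converge.

Take three independent copies, so that $z,u,u'\in\mathbb C^3$. For $T=2\pi/\omega$, consider

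$$\jmath=\frac1{2\pi}\int_0^Tdt\,\frac{\mathrm{Im}(\bar z\circ\dot z)}{|z|^2+\eta^2}.$$

As $\varepsilon\to0$ and then $\eta\to0$, this current tends to

$$J=\frac{|u|^2-|u'|^2/\lambda}{\sqrt{(|u|^2+|u'|^2/\lambda)^2-4|\bar u'\cdot u|^2/\lambda}} .$$

The second limit is dominated, since the integral along $Z$ has absolute value at most one for every $\eta$.

Dropping the last term under the square root shows that $0\le1-J\le2|u'|^2/(\lambda|u|^2)$ when $J\ge0$. The same inequality is immediate when $J<0$. The variables $|u|^2$ and $|u'|^2$ have gamma distributions of shape three, so $\langle J\rangle\ge1-3/\lambda$ and $\mathrm{Var}[J]\le24/\lambda^2$. In the limit, we therefore have, for $\lambda>3$,

$$\mathfrak p\ge\frac{(\lambda-3)^2}{24},\qquad\langle\sigma_T\rangle=\langle\sigma_\tau\rangle\le3\lambda .\tag{23}$$

The precision grows quadratically with the irreversibility, so Eq. (5) is false even for linear systems. Furthermore, the factor $1+2\langle\sigma_\tau\rangle$ in Eq. (18) cannot be replaced by any function that grows sublinearly in $\langle\sigma_\tau\rangle$.

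### B. Particle switched by a delayed oscillator

A stationary scalar Gaussian process is time reversible [24]. For $\lambda=1$, the coefficient $B$ is real, and $y=\mathrm{Re}\,z$ obeys a scalar delay equation. It therefore provides an arbitrarily coherent oscillation with no path irreversibility.

We use this oscillator to switch the potential of a particle on a ring, in the spirit of the driven and pendulum clocks of Refs. [17–19]:

$$\dot y=-ay-By_\tau+\xi_y,\qquad\dot x=-\mu\,\partial_xU+\xi_x,\qquad U=\frac K2h(x)\psi(y).\tag{24}$$

The noise intensities are $D$ and $\mu$, and $K>0$. The function $\psi$ is smooth and nondecreasing, with $\psi(y)=\mathrm{sign}(y)$ for $|y|\ge\eta$. The function $h$ is a smoothed square wave: $|h|\le1$, $h(x+\pi)=-h(x)$, and $|h|=1$ outside a set of length $\zeta$. We study the current

$$\jmath=\frac12\int_0^Tdt\,h(x)\psi'(y)\circ\dot y .$$

For small $\varepsilon$, the oscillator changes sign at intervals of $\Theta=\pi/\omega$, which can be any number larger than $\tau$. For large $\mu$, the particle equilibrates between the switches. Each switch then contributes $\pm1$ to the current, with probabilities $e^{\pm K/2}/[2\cosh(K/2)]$.

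To state this precisely, let $M_\ell$ be a sum of independent signs with these probabilities. The sum has one sign for each point in $[0,\ell]$ of a uniformly shifted lattice of spacing $\Theta$. Take the successive limits $\varepsilon\to0$, $\eta\to0$, $\mu\to\infty$, and $\zeta\to0$. Appendix B proves that, for every fixed $\ell$, the moments of the current on $[0,\ell]$ converge to those of $M_\ell$, and

$$\langle\sigma_\ell\rangle\to K\langle M_\ell\rangle,\qquad\langle e^{\alpha\sigma_\ell}\rangle\to\langle e^{\alpha KM_\ell}\rangle\quad(\alpha>0).\tag{25}$$

An interval of length $T=n\Theta$ contains exactly $n$ switches. An interval of length $\ell<\Theta$ contains one switch with probability $\ell/\Theta$ and none otherwise. Hence

$$\mathfrak p\to n\sinh^2\frac K2,\qquad\langle\sigma_T\rangle\to nK\tanh\frac K2,\qquad C(\ell)\to\frac{4\ell}{\Theta}\sinh^2\frac K2 .\tag{26}$$

These limits have three consequences.

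First, Eq. (14) is asymptotically saturated for every $n$ and $K$. Choose any $\delta<\Theta-\tau$. Then

$$4\mathfrak p\le C(\tau)+(T-\tau)C'(\tau)\le C(\tau)+(T-\tau)\frac{G(\delta)}{\delta},$$

and both ends tend to $4n\sinh^2(K/2)$. The constant 4 is therefore optimal, even far from equilibrium.

By contrast, Eq. (4), the strongest of the earlier bounds, allows a precision of at least $\langle e^{-\sigma_T/2}\rangle^{-1}-1$, because $1-\tanh(\sigma/2)\le e^{-\sigma/2}$. By the argument of Appendix B, which does not depend on the sign of $\alpha$, this quantity tends to $\cosh^n(K/2)-1$. It is exponentially large in $n$.

Second, the choice $n=1$ saturates Eq. (3) for any $T>\tau$ and any positive value of $\langle\sigma_T\rangle$. No bound depending only on $\langle\sigma_T\rangle$, $T$, and $\tau$ can therefore improve on Eq. (3) for the currents of Eq. (6) when $T>\tau$. The precision exceeds the conjectured maximum $\langle\sigma_T\rangle/2$ by the factor $\sinh K/K$. Thus Eq. (5) fails at every level of irreversibility, and by an unbounded factor as $K\to\infty$.

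Third, the order of the divergence in Eq. (14) cannot be lowered. The Rényi divergence of order $1+\alpha$ between the two path laws is $\alpha^{-1}\ln\langle e^{\alpha\sigma_\ell}\rangle$. The KL divergence corresponds to $\alpha\to0$, and $C$ corresponds to $\alpha=1$.

Fix a window length $\ell$ and numbers $0<\alpha<\alpha'<1$, and set $\Theta=\tau e^{\alpha'K}$. After the limits above, we have for large $K$

$$\langle e^{\alpha\sigma_\ell}\rangle-1\le\frac\ell\tau e^{-(\alpha'-\alpha)K},\qquad\frac\tau T\,\mathfrak p=e^{-\alpha'K}\sinh^2\frac K2 .\tag{27}$$

As $K\to\infty$, the first quantity vanishes and the second diverges. Hence no general inequality $\mathfrak p\le(T/\tau)\Phi$ can hold in which $\Phi$ is a locally bounded function of a Rényi divergence of order less than two on a fixed window. This includes the KL divergence.

### C. One-dimensional system

The preceding counterexamples keep $T$ fixed while the parameters vary. We now show that Eq. (5) also fails as $T\to\infty$ in a fixed system. The mechanism is the persistent motion produced by delayed self-feedback [25].

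Choose units with $\tau=2D=1$. On a ring of circumference $8v$, let

$$\dot x=f(x-x_\tau)+\xi,\qquad\jmath=\int_0^Tdt\,\dot x .\tag{28}$$

The force $f$ is smooth and $8v$-periodic, with $|f|\le v$. It equals $-v$ on $[-3v,-v+\sqrt v]$ and $+v$ on $[-v+2\sqrt v,3v]$.

The particle almost always moves with drift $+v$. Motion with drift $-v$ is rare, but it persists once established, so reversed trajectories are only weakly penalized per unit time. Appendix C proves that, as $v\to\infty$,

$$\mathfrak p\ge[1-o(1)]v^2T,\qquad\dot\Sigma\le[8+o(1)]v^2e^{-v/2},\qquad\langle\sigma_\tau\rangle\le8v^2,\tag{29}$$

uniformly in $T$. Consequently,

$$\liminf_{T\to\infty}\frac{\mathfrak p}{\langle\sigma_T\rangle}\ge\frac{e^{v/2}}{8+o(1)} .$$

At fixed delay, the precision per unit time can be arbitrarily large while the irreversibility rate is arbitrarily small. A long-time uncertainty relation for delayed systems thus needs information beyond $\dot\Sigma$ and $\tau$, as Eqs. (14) and (18) contain.

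## V. Conclusion

We obtained two uncertainty relations for time-delayed Langevin systems whose costs are linear in the observation time. Equation (14) holds for general forces, has the optimal constant, and uses the lowest possible Rényi order. Equation (18) holds for all currents of linear systems, and its correction factor has the optimal order. The conjectured relation without a correction fails in linear systems, at every level of irreversibility in nonlinear systems, and in the long-time limit.

For short observations, Eqs. (3) and (4) can still be tighter, and Eq. (14) gives no information when the $\chi^2$ divergence is infinite. We have not determined the best constant multiplying $\langle\sigma_\tau\rangle$ in Eq. (18). As in Ref. [7], our costs measure the statistical irreversibility of trajectories. Their relation to the heat dissipated by a physical feedback controller is a separate question.

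## Appendix A: Linear system near the Hopf bifurcation

Write $b=|B|$ and $\Omega=\omega\tau+\varepsilon<\pi$. Equation (21) gives $a\pm i\omega=-be^{\mp i\Omega}$ and $b^2-a^2=\omega^2$.

For $\vartheta=0$ and $b>|a|$, the system is stable if $\tau\sqrt{b^2-a^2}<\arccos(-a/b)$ [26]. This condition reads $\omega\tau<\Omega$ and is satisfied. An imaginary root of $s+a+Be^{-s\tau}$ must equal $\pm i\omega$, which requires $\vartheta=\pm\varepsilon$ modulo $2\pi$. By continuity of the roots, the system is stable for $|\vartheta|<\varepsilon$.

We compute $\phi$ by the method of Ref. [27]. For $t>0$,

$$\phi'(t)=-a\phi(t)-B\phi(t-\tau),\qquad\phi(-t)=\bar\phi(t).\tag{A1}$$

Differentiating once more gives $\phi''=-\omega^2\phi$ on $(0,\tau)$. Stationarity of $\langle|z|^2\rangle$ gives $\mathrm{Re}\,\phi'(0^+)=-2D$. Thus, for $|t|\le\tau$,

$$\phi(t)=P_+e^{i\omega t}+P_-e^{-i\omega t}-\frac{2D}{\omega}\sin\omega|t|,\qquad P_\pm=\frac D\omega\cot\frac{\varepsilon\mp\vartheta}{2},\tag{A2}$$

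where $P_\pm$ follow from substitution into Eq. (A1).

Choose $D$ so that $P_+=1$. As $\varepsilon\to0$, we have $D\sim\omega\varepsilon/(\lambda+1)$ and $P_-\to1/\lambda$. Solving Eq. (A1) on successive intervals of length $\tau$ shows that $\phi(t)\to e^{i\omega t}+e^{-i\omega t}/\lambda$ on every bounded interval.

The process is Gaussian, and $\langle|z(t)-z(s)|^2\rangle$ is bounded by a constant times $|t-s|$, uniformly in $\varepsilon$. Hence $z$ converges in distribution to $Z$ in the topology of locally uniform convergence. Equation (20) gives $\dot\Sigma=O(\varepsilon)$.

To evaluate $\langle\sigma_\tau\rangle$, define

$$r(t)=z(t)-\frac{z(0)\sin\omega(\tau-t)+z(\tau)\sin\omega t}{\sin\omega\tau}.$$

By Eq. (A2), the function $t\mapsto\langle r(t)\bar z(s)\rangle$ solves $g''+\omega^2g=-4D\delta(t-s)$ with $g(0)=g(\tau)=0$. It vanishes for $s=0$ and $s=\tau$. Thus $r$ is independent of the endpoints, and its law is the same for $B$ and $\bar B$.

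Only the endpoints contribute to the KL divergence. Writing $\phi(\tau)/\phi(0)=\kappa_1+i\kappa_2$, we find

$$\langle\sigma_\tau\rangle=\frac{4\kappa_2^2}{1-\kappa_1^2-\kappa_2^2}.$$

In the limit, $\kappa_1=\cos\omega\tau$ and $\kappa_2=\frac{\lambda-1}{\lambda+1}\sin\omega\tau$. This proves Eq. (22).

Finally, suppose that $\boldsymbol\Lambda$ and its first derivatives are bounded. In Itô form, the current is the sum of $\int dt\,\boldsymbol\Lambda^\top\boldsymbol F$, a term of order $D$, and a martingale with quadratic variation of order $D$. The first term is a continuous functional of the path and converges to the current of $Z$. The other two vanish in the limit. The force is Gaussian with uniformly bounded variance, so every exponential moment of the current is bounded uniformly in $\varepsilon$. All moments and exponential moments therefore converge.

## Appendix B: Limit of the switched particle

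Let $\rho_\pm=e^{\mp Kh/2}/\mathcal Z$ be the equilibrium densities for $\psi=\pm1$. They have the same normalization because $h(x+\pi)=-h(x)$.

### 1. Relaxation of the particle

Condition on the entire path of $y$ and measure time in units of $1/\mu$. Then $x$ is a diffusion on a ring, with drift bounded by $K\max|h'|/2$. By Aronson's estimates [28], its transition density over one unit of time lies between two positive constants that depend only on $K$ and $h$.

The Doeblin argument shows that $x$ forgets its initial condition exponentially, uniformly in the path of $y$. This gives a unique steady state. The conditional density $r_\infty$ of $x(0)$ lies between the same two constants. If $\psi(y)$ is constantly $\pm1$ on $[-m,0]$, then

$$\sup_x|r_\infty/\rho_\pm-1|\le c_1e^{-c_2\mu m}.\tag{B1}$$

The positive constants $c_i$ in this appendix depend only on $K$ and $h$.

### 2. Relation between irreversibility and current

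Let $\jmath_\ell$ be the current on $[0,\ell]$. Let $r(x|y)$ be the density of $x(0)$ conditioned on the path of $y$ in this window.

The law of $y$ is invariant under time reversal and cancels from Eq. (7). By the Girsanov formula, the log-ratio of the conditional path probabilities of $x$ is

$$-\int_0^\ell dt\,\partial_xU\circ\dot x=K\jmath_\ell-U|_{t=\ell}+U|_{t=0}.$$

Therefore,

$$\sigma_\ell=K\jmath_\ell+\beta(\mathbf X)-\beta(\mathbf X^\dagger),\qquad\beta(\mathbf X)=\ln\left[\mathcal Z\,r(x(0)|y)\,e^{U(x(0),y(0))}\right].\tag{B2}$$

Let $\beta_*(y)$ be the supremum of $|\beta|$ over $x(0)$. The density $r$ is a conditional average of $r_\infty$, so $\beta_*\le c_3$. Moreover, Eq. (B1) gives

$$\langle\beta_*\rangle\le c_4\left(e^{-c_2\mu m}+p_m\right),$$

where $p_m$ is the probability that $\psi(y)$ is not constantly $+1$ or constantly $-1$ on $[-m,0]$.

By Eq. (22) with $\lambda=1$, the process $y$ converges to $Y=R\cos(\omega t+\theta)$, where $R>0$ and $\theta$ is uniform. After $\varepsilon\to0$ and $\eta\to0$, the upper limit of $p_m$ is at most $m/\Theta$. Taking $m=\mu^{-1/2}$ shows that $\langle\beta_*\rangle\to0$ as $\mu\to\infty$.

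Since $y^\dagger$ has the same law as $y$, the same estimates apply to $\beta(\mathbf X^\dagger)$. Thus $\sigma_\ell-K\jmath_\ell$ is bounded by $2c_3$ and tends to zero in probability in the first three limits.

### 3. Limit of the current

As $\varepsilon\to0$, the pair $(x,y)$ converges in distribution to the particle driven by $Y$. Indeed, the drift of $x$ is continuous in $y$, and initial conditions are forgotten uniformly. The last paragraph of Appendix A applies unchanged and gives

$$\jmath_\ell\to\frac12\int_0^\ell h(x)\,d\psi(Y),$$

with uniformly bounded exponential moments.

The limit is bounded in absolute value by the number of monotone pieces of $Y$, which is at most $\ell/\Theta+2$. Convergence in distribution in the remaining steps therefore implies convergence of all moments and exponential moments.

As $\eta\to0$, the drift differs from that for $\psi=\mathrm{sign}$ on a set of times whose measure vanishes. The law of $x$ converges by the Girsanov formula. Since $h(x(t))$ is continuous, the integral tends to $\sum_i\pm h(x(t_i))$. The sum runs over the zeros $t_i$ of $Y$ in $[0,\ell]$, with the upper sign at upward crossings.

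The zeros are separated by $\Theta$. As $\mu\to\infty$, the variables $x(t_i)$ therefore become independent given $Y$, with density $\rho_-$ at upward crossings and $\rho_+$ at downward crossings. As $\zeta\to0$, each term becomes a sign with probabilities $e^{\pm K/2}/[2\cosh(K/2)]$. Thus $\jmath_\ell\to M_\ell$.

Together with Eq. (B2), this proves Eq. (25), in fact for every real $\alpha$. A diagonal choice of the parameters gives a single sequence of smooth systems realizing the limits used in Sec. IV B.

## Appendix C: Estimates for the one-dimensional system

Write $\xi=\dot W$ and $w(t)=W(t)-W(t-1)$. Let $\Delta(t)$ be the unwrapped displacement during $[t-1,t]$, and let $F(t)=f(\Delta(t))$. Then

$$\Delta(t)=\int_{t-1}^tF(s)\,ds+w(t).$$

We take $v$ large throughout.

### 1. Steady state

For an integer $k$, define two events that depend only on the noise in $[k-2,k]$:

$$R_k:\ 2\sqrt v\le w(t)\le v\ \text{ on }[k-1,k],\qquad Q_k:\ |w(t)|\le v\ \text{ on }[k-1,k].$$

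On $R_k$, we have $\Delta\in[-v+2\sqrt v,2v]$ throughout $[k-1,k]$, whatever the history. Thus $F=v$ on that interval. If $F=v$ on $[k-2,k-1]$ and $Q_k$ occurs, then $F=v$ also on $[k-1,k]$, because $\Delta=v+w$ stays in $[0,2v]$.

The event $R_k$ occurs if $W(t)-W(k-2)$ stays within $1/2$ of the line $3\sqrt v\,(t-k+2)$. The Cameron–Martin formula gives $\Pr(R_k)\ge r:=c_0e^{-9v}$, with an absolute constant $c_0>0$. The Gaussian maximal inequality gives $\Pr(Q_k^{\rm c})\le2e^{-v^2/16}$.

After $R_k$, all increments of $x$ are determined by the noise from time $k-2$ onward. The events $R_{2i}$ are independent and occur infinitely often in the past, so they define a unique stationary process of increments. Adding an independent uniform $x(0)$ gives the steady state.

Let $q$ be the probability that $F\ne v$ somewhere in $[-1,0]$. This requires either that none of $R_0,R_{-2},\dots,R_{-2(m-1)}$ occurs, or that some $Q_k$ with $-2m<k\le0$ fails. Choosing $m=\lceil v^2/r\rceil$ gives

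$$q\le(1-r)^m+4me^{-v^2/16}\le e^{-v^2/20}.\tag{C1}$$

### 2. Precision

Set $u=v-F$, so that $0\le u\le2v$ and $\langle u\rangle\le2vq$. Let $E$ be the event that some $R_{2i}$ with $1\le i\le\lfloor t/2\rfloor$ occurs.

Both $1_E$ and $u(t)1_E$ depend only on the noise after time zero, and hence are independent of $u(0)$. Therefore,

$$|\mathrm{Cov}[u(0),u(t)]|=|\mathrm{Cov}[u(0),u(t)1_{E^{\rm c}}]|\le4v^2q(1-r)^{\lfloor t/2\rfloor}.$$

Integration gives $\mathrm{Var}[\int_0^Tu\,dt]\le16Tv^2q/r$. Since $\jmath=vT-\int_0^Tu\,dt+W(T)-W(0)$, we obtain

$$\langle\jmath\rangle\ge vT(1-2q),\qquad\mathrm{Var}[\jmath]\le T\left(1+4v\sqrt{q/r}\right)^2 .$$

By Eq. (C1), these imply the first estimate in Eq. (29).

### 3. Irreversibility

We use the following theorem of Föllmer [29]. A path law with finite KL divergence from Brownian motion has an adapted drift. When the initial laws agree, the divergence equals one half of the mean integrated squared drift.

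Let $\mathcal W_{\pm v}$ be Brownian motion on the ring with drift $\pm v$ and a uniform initial position. Time reversal exchanges these two laws. On every interval $[0,\ell]$, the divergence of $\mathcal P^\dagger$ from $\mathcal W_{-v}$ thus equals that of $\mathcal P$ from $\mathcal W_v$.

Given the observed path on $[0,t]$, the drift under $\mathcal P$ is the conditional average $\bar F$ of $F$. It satisfies $|\bar F|\le v$ and equals $f(\Delta)$ for $t\ge1$. Hence $\mathcal P^\dagger$ has a drift $F^\dagger$ with

$$\int_I dt\,\langle(F^\dagger+v)^2\rangle^\dagger=\int_Idt\,\langle(\bar F-v)^2\rangle\le4v^2q,\qquad I=[0,1]\text{ or }[1,2].$$

The Girsanov formula also gives

$$\langle\sigma_\ell\rangle=\frac12\int_0^\ell dt\,\langle(F^\dagger-\bar F)^2\rangle^\dagger .$$

We now use $(F^\dagger-\bar F)^2\le2(F^\dagger+v)^2+2(\bar F+v)^2$. On $[0,1]$, this yields $\langle\sigma_\tau\rangle\le4v^2q+4v^2\le8v^2$. On $[1,2]$, it yields

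$$\dot\Sigma\le4v^2q+4v^2\Pr[f(-\Delta)\ne-v],$$

because $\Delta$ under $\mathcal P^\dagger$ is distributed as $-\Delta$ under $\mathcal P$.

If $F=v$ on the preceding unit interval and $|w|\le\sqrt v$, then $-\Delta=-v-w$ lies in the region where $f=-v$. The last probability is therefore at most $q+2e^{-v/2}$. Hence $\dot\Sigma\le8v^2(q+e^{-v/2})$, which completes the proof of Eq. (29).
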